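\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bP{{\mathbb P}}
\newcommand\bG{{\mathbb G}}
\newcommand\rh{\dashrightarrow}
\DeclareMathOperator{\codim}{codim}

\title[Dynamical degrees of bimeromorphic maps]
{The exact range of Oguiso's formula for bimeromorphic maps of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a bimeromorphic self-map of a hyperk\"ahler $2n$-fold with $d_1(g)>1$, and let $1\le k\le n$. We prove that $d_k(g)=d_1(g)^k$ if and only if an iterate of $g$ is holomorphic in codimension $k$ on some hyperk\"ahler model. Examples show that the equality can first fail at any $k\ge 2$, and that the entropy can be an arbitrarily small fraction of $n\log d_1(g)$.
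\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a {\it hyperk\"ahler manifold} of dimension $2n$: it is compact, K\"ahler and simply connected, and its holomorphic $2$-forms are the multiples of one symplectic form $\sigma$. A {\it hyperk\"ahler model} of $X$ is a hyperk\"ahler manifold together with a bimeromorphic map to $X$.

Oguiso \cite{Og09} proved that the dynamical degrees of an automorphism $g$ of $X$ satisfy
\begin{equation}\label{og}
d_{2n-k}(g)=d_k(g)=d_1(g)^k\qquad(0\le k\le n),
\end{equation}
so that the entropy of $g$ is $n\log d_1(g)$. Our purpose is to decide, for every {\it bimeromorphic} $g$ and for each $k$ separately, whether \eqref{og} holds. If $d_1(g)=1$, all the dynamical degrees are $1$, so only the case $d_1(g)>1$ is at issue.

Write $I(f)$ for the indeterminacy locus of a map $f$, and put $\codim\emptyset=\infty$. We call $g$ {\it regularizable in codimension $k$} if, on some hyperk\"ahler model of $X$, some iterate $f=g^r$ ($r\ge1$) has $\codim I(f)>k$.

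\begin{theorem}\label{main}
Let $g$ be a bimeromorphic self-map of a hyperk\"ahler manifold of dimension $2n$ with $d_1(g)>1$, and let $1\le k\le n$. Then $d_{2n-k}(g)=d_k(g)$, and
\begin{align*}
d_k(g)&=d_1(g)^k&&\text{if $g$ is regularizable in codimension $k$,}\\
d_k(g)&<d_1(g)^k&&\text{otherwise.}
\end{align*}
\end{theorem}

Nothing is assumed about projectivity, the Picard number or the deformation type. There is also no need to search through all models and iterates. We construct one model and one iterate on which the codimension can be read off for all $k$ at once (Lemma \ref{model} and Theorem \ref{key}).

Our second purpose is to show how far the degrees can depart from \eqref{og}. First, the departure can begin anywhere, so the conditions in Theorem \ref{main} for different $k$ are all different.

\begin{theorem}\label{every}
For all integers $2\le c\le n$, there is a birational self-map $g$ of a projective manifold of $K3^{[n]}$-type such that $d_1(g)>1$ and
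$$d_k(g)=d_1(g)^k\quad(k<c),\qquad d_k(g)<d_1(g)^k\quad(c\le k\le n).$$
\end{theorem}

Next, we carry Example 2 of \cite{Og09}, which is the case $n=2$ below, to all dimensions.

\begin{theorem}\label{small}
For each $n\ge2$ there are a K3 surface $S$ and a birational self-map $g$ of the Hilbert scheme $S^{[n]}$ such that
$$d_1(g)=\big(n+1+\sqrt{n^2+2n}\,\big)^2,\qquad d_n(g)\le 96^{2n},$$
and $d_k(g)\ge(7+4\sqrt3)\,d_{k-1}(g)$ for $1\le k\le n$.
\end{theorem}

For these maps the degrees still increase strictly up to the middle. However, the topological entropy is $O(n)$, while $n\log d_1(g)\sim 2n\log n$. Hence no bound $d_n\ge d_1^{\epsilon n}$ or $d_n/d_{n-1}\ge d_1^{\epsilon}$ holds with $\epsilon>0$ independent of $n$.

For automorphisms, \eqref{og} has been refined by Bogomolov, Kamenova, Lu and Verbitsky, who describe the eigenvalues on the whole cohomology (\cite{BKLV}, Theorem 6.3). Lo Bianco treated the growth of degrees of parabolic automorphisms (see \cite{AC25}, Theorem C). For bimeromorphic maps, he proved that $d_1>1$ implies primitivity \cite{LB17}, and the recent papers \cite{BMS26}, \cite{DOORV} study the first dynamical degree.

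The equality in Theorem \ref{main} is an easy extension of Oguiso's argument, and the substance is the strict inequality. If $d_k=d_1^k$, we show that $k$-dimensional subvarieties avoid the indeterminacy locus asymptotically under iteration. The iterates then act on $H^{k,k}$ asymptotically like the powers of a monodromy operator. By the method of \cite{BKLV}, this operator has a simple leading eigenvalue, and this turns out to exclude indeterminacy in codimension $k$.

One conclusion of \cite{Og09} is not extended here in general. We obtain $d_{k-1}<d_k$ when $g$ is regularizable in codimension $k$, and for the maps of Theorem \ref{small}, but we do not answer the following.

\begin{question}
Does $d_1(g)>1$ imply $d_{n-1}(g)<d_n(g)$ for every bimeromorphic self-map $g$ of a hyperk\"ahler $2n$-fold?
\end{question}

\section{Bimeromorphic maps and their degrees - known results}

This section fixes the notation and collects the results that we shall quote.

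For a bimeromorphic self-map $f$ of $X$ and a K\"ahler form $\kappa$, one sets
$$d_k(f)=\lim_{m\to\infty}\Big(\int_{X\setminus I(f^m)}(f^m)^*\kappa^k\wedge\kappa^{2n-k}\Big)^{1/m}.$$
These numbers exist, do not depend on $\kappa$, and are invariant under bimeromorphic conjugation. The topological entropy is at most $\max_k\log d_k(f)$. See \cite{DS04}, \cite{DS05}. Moreover $d_k(f^r)=d_k(f)^r$ for $r\ge1$, $d_k(f^{-1})=d_{2n-k}(f)$, and $k\mapsto\log d_k(f)$ is concave. Thus $d_k\le d_1^k$, and equality for $k$ implies equality for all smaller indices.

For the following facts, see \cite{Hu99} and \cite{LB17}, Section 3. The Beauville--Bogomolov--Fujiki form $q$ on $H^2(X,\bZ)$ has signature $(1,h^{1,1}-1)$ on $H^{1,1}(X,\bR)$. It satisfies the Fujiki relation $\alpha^{2n}=c_Xq(\alpha)^n$ with $c_X>0$. The manifold $X$ is projective exactly when $q$ takes a positive value on $NS(X)$, and then the classes of $NS(X)_\bR$ in the positive cone are big.

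A bimeromorphic map $f$ between hyperk\"ahler manifolds preserves the symplectic forms up to a scalar. It is therefore an isomorphism from the complement of $I(f)$ onto the complement of $I(f^{-1})$. In particular,
\begin{equation}\label{comp}
\codim I(f'\circ f)\ge\min(\codim I(f),\codim I(f')).
\end{equation}
Such maps act functorially on $H^2$ by Hodge isometries. If $f$ is a self-map with $\lambda=d_1(f)>1$, then $\lambda^{\pm1}$ are simple eigenvalues of $f^*|H^2$ and all other eigenvalues have modulus $1$. We denote by $\theta_\pm$ eigenvectors for $\lambda^{\pm1}$ on the boundary of the positive cone. Their orthogonal complement in $H^{1,1}(X,\bR)$ is negative definite. If $A$ is ample, $\lambda^{-m}(f^{\pm m})^*A$ tends to a positive multiple of $\theta_\pm$. So for projective $X$ the classes $\theta_\pm$ lie in the closed movable cone, and in particular are pseudoeffective.

\medskip
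Suppose for the moment that $X$ is projective. A {\it modification} is a birational morphism $p:W\to X$ with $W$ smooth and projective. As in \cite{BFJ09}, we identify a cohomology class on a modification with its pullbacks to all higher ones. The resulting classes form a ring. A birational self-map $f$ acts on this ring by an automorphism $f^\sharp$, which preserves intersection numbers. If $\beta$ is a class on $X$ and $p'=f\circ p$ is a morphism, then
$$f^\sharp\beta=p'^*\beta,\qquad f^*\beta=p_*p'^*\beta .$$
We abbreviate $(f^m)^\sharp$ to $f^{m\sharp}$. For real divisor classes, $\alpha\le\beta$ means that $\beta-\alpha$ is pseudoeffective. This order is preserved by $f^\sharp$, and it gives inequalities of numbers after intersecting with nef classes.

The negativity lemma (\cite{KM98}, Lemma 3.39) says that an exceptional divisor $E$ with $-E$ relatively nef is effective, and that its support is a union of fibres. For $\alpha\in NS(X)_\bR$, the class $f^*\alpha-f^\sharp\alpha$ is represented by a unique $p$-exceptional $\bR$-divisor $E_f(\alpha)$, which lies over $I(f)$. We get the following.

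\begin{lemma}\label{neg}
If $\alpha$ is nef, then $E_f(\alpha)$ is effective, so $f^\sharp\alpha\le f^*\alpha$. If $\alpha$ is ample, the support of $E_f(\alpha)$ is all of $p^{-1}(I(f))$.
\end{lemma}

For nef classes $A,B,C$ on a projective variety of dimension $d$, the reverse Khovanskii--Teissier inequality (\cite{LX17}, Theorem 5.7; \cite{JL23}) reads
\begin{equation}\label{rkt}
(A^d)(B^kC^{d-k})\le\binom dk(B^kA^{d-k})(A^kC^{d-k}).
\end{equation}
Given a nef and big class $A$ on $X$, put
$$\Delta_k(f)=\binom{2n}{k}\frac{(f^\sharp A)^kA^{2n-k}}{A^{2n}}.$$
Then $\Delta_k(f^m)^{1/m}\to d_k(f)$, and \eqref{rkt} gives
\begin{equation}\label{sub}
\Delta_k(f\circ f')\le\Delta_k(f)\Delta_k(f'),\qquad d_k(f)^m\le\Delta_k(f^m).
\end{equation}
We also need a consequence of the Diskant inequality.

\begin{lemma}\label{disk}
Let $\alpha\le\beta$ be nef and big classes on a smooth projective variety of dimension $k\ge2$, with $\alpha^k=(1-\epsilon)\beta^k$. Then $\beta-\alpha\le2\epsilon^{1/k}\beta$.
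\end{lemma}

\begin{proof}
Normalize $\beta^k=1$. Put $x=(\alpha^{k-1}\beta)^{1/(k-1)}$, so that $1-\epsilon\le x\le1$. Let $s$ be the largest number with $s\beta\le\alpha$. By \cite{BFJ09}, Theorem F, we have $(x-s)^k\le x^k-\alpha^k$. The right side is at most $\epsilon$, so $s\ge1-\epsilon-\epsilon^{1/k}$.
\end{proof}

The last two results concern the full cohomology ring. The first is due to Huybrechts (\cite{Hu03}, Theorem 2.5 and its proof; see also \cite{Ma11}, Section 3.1).

\begin{theorem}\label{huy}
Let $f$ be a bimeromorphic self-map of $X$. There are smooth proper families $\mathcal X,\mathcal X'$ over a disc, both with central fibre $X$, and a bimeromorphic map $\Phi:\mathcal X\rh\mathcal X'$ over the disc with the following properties. The map $\Phi$ is an isomorphism off the central fibres. The central fibre of its graph is a cycle $\Gamma_f+\sum Y_j$ on $X\times X$, where $\Gamma_f$ is the graph of $f$ and both projections of each $Y_j$ have codimension at least $2$ in $X$.
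\end{theorem}

The second is due to Looijenga--Lunts \cite{LL97} and Verbitsky \cite{Ve96}.

\begin{theorem}\label{llv}
Let $\mathfrak g_0$ be the degree $0$ part of the Lie algebra generated by all Lefschetz $\mathfrak{sl}_2$-triples on $H^*(X,\bR)$, and let $\mathfrak s=[\mathfrak g_0,\mathfrak g_0]$. Then $\mathfrak s$ acts by derivations, and restriction to $H^2$ identifies it with $\mathfrak{so}(H^2(X,\bR),q)$. Its complexification contains the operator $Z_0$ which acts on $H^{i,j}$ as $(i-j)/2$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

We begin with three short lemmas, which reduce the theorem to the strict inequality in the projective case.

\begin{lemma}\label{sym}
For every bimeromorphic $g$, one has $d_k(g)=d_{2n-k}(g)=d_k(g^{-1})$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a Ricci-flat K\"ahler form. Each tangent space has a unitary basis in which $\sigma$ is a fixed multiple of the standard symplectic form. We have $g^*\sigma=\zeta\sigma$, and $|\zeta|=1$ by integration. So in these bases the differential of $g$ lies in $\zeta^{1/2}{\rm Sp}(2n,\bC)$. The eigenvalues of $g^*\kappa$ with respect to $\kappa$ therefore come in reciprocal pairs. Hence
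$$g^*\kappa^k\wedge\kappa^{2n-k}=g^*\kappa^{2n-k}\wedge\kappa^k$$
outside $I(g)$. The same applies to every iterate.
\end{proof}

\begin{lemma}\label{nonproj}
If $X$ is not projective and $d_1(g)>1$, an iterate of $g$ is an automorphism.
\end{lemma}

\begin{proof}
The determinant of $g^*|NS(X)$ is $\pm1$. So if $NS(X)_\bR$ contained one of $\theta_\pm$, it would contain both, and $X$ would be projective. Thus $NS(X)$ is orthogonal to $\theta_\pm$, and hence negative definite. Some iterate $f$ then acts trivially on it.

Intersection with a curve is given by $q(\delta,\cdot)$ for some $\delta\in NS(X)_\bQ$. So for a K\"ahler class $\kappa$, the class $f^*\kappa$ has the same degree as $\kappa$ on every curve. It also lies in the positive cone. By the Huybrechts--Boucksom criterion \cite{Bo01} it is K\"ahler, and so $f$ is biholomorphic \cite{Fu81}.
\end{proof}

By \eqref{og}, this proves Theorem \ref{main} for non-projective $X$. {\it In the rest of this section $X$ is projective.}

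\begin{lemma}\label{easy}
If $\lambda=d_1(f)>1$, $k\le n$ and $\codim I(f)>k$, then $d_k(f)=\lambda^k$.
\end{lemma}

\begin{proof}
Let $A$ be ample. The classes $(f^m)^*(A^k)$ and $((f^m)^*A)^k$ agree outside $I(f^m)$. This set has codimension greater than $k$ by \eqref{comp}, so the two classes are equal. Thus $\lambda^{-km}(f^m)^*(A^k)\cdot A^{2n-k}$ tends to a positive multiple of $\theta_+^kA^{2n-k}$. This number is positive by the Fujiki relation.
\end{proof}

We now choose the model. Let $\lambda=d_1(f)>1$. We say that $(X,f)$ is {\it adapted} if, for a suitable scaling of $\theta_\pm$ and some $\eta\in NS(X)_\bR$ with $f^*\eta=\eta$, the class
$$H_t=\theta_++\theta_-+t\eta$$
is ample for all $0<t\le1$. Then $\omega=\theta_++\theta_-$ is nef and big, and $(X,f^r)$ is adapted for every integer $r\ne0$.

\begin{lemma}\label{model}
If $d_1(g)>1$, some iterate of $g$ is adapted on some hyperk\"ahler model.
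\end{lemma}

\begin{proof}
The lattice $K=NS(X)\cap\theta_+^\perp\cap\theta_-^\perp$ is negative definite, so an iterate $f$ acts trivially on it. Rescaling $\theta_-$ and avoiding countably many factors, we arrange that every class of $NS(X)_\bQ$ orthogonal to $\omega=\theta_++\theta_-$ lies in $K_\bQ$. The class $\omega$ is big and lies in the closed movable cone. It therefore becomes nef on a hyperk\"ahler model (\cite{MZ13}, Theorem 1.2), which we now call $X$.

Write $\omega=2A+D$ with $A$ ample and $D$ effective. The cone theorem for $(X,\epsilon D)$ shows that the cone of curves is generated by its part where $A+D\ge0$ and by finitely many curves $C_i$. Hence a class near $\omega$ is ample as soon as it is positive on all the $C_i$.

Let $\eta$ be the orthogonal projection of $A$ to $K_\bR$. If $\omega\cdot C_i=0$, the class $q$-dual to $C_i$ lies in $K_\bQ$, so $\eta\cdot C_i=A\cdot C_i>0$. Thus $\omega+t\eta$ is ample for small $t>0$, and it remains to rescale $\eta$.
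\end{proof}

In view of these lemmas, Theorem \ref{main} follows from the next statement.

\begin{theorem}\label{key}
Let $(X,f)$ be adapted, $\lambda=d_1(f)$ and $1\le k\le n$. If $d_k(f)=\lambda^k$, then $\codim I(f)>k$.
\end{theorem}

We fix an adapted pair $(X,f)$ and put $U_r=X\setminus I(f^r)$. The first step is to compare $f^*$ with a ring automorphism.

\begin{lemma}\label{mono}
There is a graded ring automorphism $T$ of $H^*(X,\bR)$, preserving the Hodge decomposition and the integral, such that
\begin{equation}\label{restr}
(T\beta)|_{U_1}=(f|_{U_1})^*\beta\qquad\text{for all }\beta\in H^*(X,\bR).
\end{equation}
In particular $T=f^*$ on $H^2$, and $T^{-1}$ has the same properties with respect to $f^{-1}$.
\end{lemma}

\begin{proof}
Let $T$ be the pullback by the cycle $\Gamma_f+\sum Y_j$ of Theorem \ref{huy}. This analytic cycle is a limit of graphs of isomorphisms, so only \eqref{restr} needs proof. It suffices to show that ${\rm pr}_1(Y_j)\subset I(f)$ for all $j$. This holds if $\Phi$ is holomorphic at every point $x\in U_1$.

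The map $\Phi$ is holomorphic outside $J=I(f)\cup\bigcup{\rm pr}_1(Y_j)$, which has codimension at least $2$ in $X$. Let $\Omega$ be a coordinate polydisc around $f(x)$ in $\mathcal X'$. Choose coordinates $(z,w)\in\bC^2\times\bC^{2n-1}$ on $\mathcal X$, centred at $x$, such that the ball $B=\{|z|\le1,\ w=0\}$ satisfies
$$B\subset U_1,\qquad\partial B\cap J=\emptyset,\qquad f(B)\subset\Omega .$$
Then $\Phi$ maps a neighbourhood of $\partial B$ in $\mathcal X$ holomorphically into $\Omega$. By Hartogs' theorem it extends holomorphically to a neighbourhood of $B$.
\end{proof}

The proof of the next lemma follows the idea of \cite{BKLV}, Theorem 6.3.

\begin{lemma}\label{proj}
Let $k\le n$, and let $\tau$ be the operator $\lambda^{-k}T$ on $H^{k,k}(X,\bR)$. As $r\to\infty$, the powers $\tau^r$ converge to a projector $\Pi$ onto the line $\bR\theta_+^k$.
\end{lemma}

\begin{proof}
Let $Z\in\mathfrak s$ be the element which sends $\theta_\pm$ to $\pm\theta_\pm$ and vanishes on their orthogonal complement in $H^2$. Being a graded ring automorphism, $T$ normalizes $\mathfrak s$. Now $Z$ commutes with $T$ and $Z_0$ on $H^2$, and therefore on all of $H^*$.

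By Witt's theorem, $Z$ and $Z_0$ are conjugate under ${\rm SO}(H^2(X,\bC))$. They are then conjugate in every representation of $\mathfrak s_\bC$. Since $h^{2k,0}(X)=1$ \cite{Be83}, the operator $Z$ is diagonalizable on $H^{2k}$ and its largest eigenvalue $k$ is simple. The corresponding eigenvector is $\theta_+^k$, which is nonzero by the Fujiki relation.

The ring automorphism $u=T\exp(-Z\log\lambda)$ preserves the Hodge decomposition. It fixes $\theta_\pm$ and $\eta$, and hence the ample class $H_1$. So it is an isometry for the Hodge--Riemann norm defined by $H_1$, and it fixes $\theta_+^k$. The lemma follows from $\tau^r=u^r\exp(r(Z-k)\log\lambda)$.
\end{proof}

{\it From here to the end of the proof of Theorem \ref{key}, assume $2\le k\le n$ and $d_k(f)=\lambda^k$.} Fix a very ample class $A$ on $X$, and put
$$P_m=\lambda^{-m}f^{m\sharp}\omega,\qquad a_m=P_m^kA^{2n-k}.$$
The classes $P_m$ are nef. By Lemma \ref{neg} we have $P_1\le\theta_++\lambda^{-2}\theta_-$, so
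\begin{equation}\label{decr}
P_m-P_{m+1}\ge(1-\lambda^{-2})\lambda^{-m}f^{m\sharp}\theta_-\ge0 .
\end{equation}
Thus $a_m$ is non-increasing. As $\omega$ is big, \eqref{sub} and our assumption give
\begin{equation}\label{apos}
a:=\lim_{m\to\infty}a_m>0 .
\end{equation}

We shall apply Lemma \ref{disk} on the intersection $V$ of $2n-k$ very general members of $|A|$, pulled back to a modification which carries the finitely many classes under consideration. This $V$ is smooth and irreducible of dimension $k$, and the given pseudoeffective classes remain pseudoeffective on it.

\begin{lemma}\label{negl}
Let $r\ge1$. Let $p:W\to X$ be a modification which resolves $f^r$ and is an isomorphism over $U_r$, and such that $W\setminus U_r$ is a simple normal crossing divisor. If $\xi\in H^{k,k}(W,\bR)$ restricts to zero on $U_r$, then
$$f^{m\sharp}\xi\cdot\gamma=o(\lambda^{km})\quad(m\to\infty)\qquad\text{for all }\gamma\in H^{2n-k,2n-k}(X,\bR).$$
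\end{lemma}

\begin{proof}
Call a pseudoeffective divisor class $D$ on a modification {\it negligible} if
$$f^{m\sharp}(DB^{k-1})\cdot A^{2n-k}=o(\lambda^{km})$$
for every nef class $B$ on every modification. This property passes to $f^{r\sharp}D$, and to every pseudoeffective class bounded above by a positive multiple of $D$.

We first show that $\theta_-$ is negligible. By \eqref{apos}, $\epsilon_m=1-a_{m+1}/a_m$ tends to $0$. Lemma \ref{disk} gives $P_m-P_{m+1}\le2\epsilon_m^{1/k}P_m$ on $V$. Given $B$, choose $C$ with $B\le C\omega$. Then
$$(P_m-P_{m+1})(f^{m\sharp}B)^{k-1}A^{2n-k}\le2\epsilon_m^{1/k}C^{k-1}\lambda^{(k-1)m}a_m .$$
Together with \eqref{decr}, this proves the claim.

Next we show that each component $E_i$ of $W\setminus U_r$ is negligible. Put $\mu=\lambda^r$. By Lemma \ref{neg} applied to $f^{-r}$, the class
$$E'=f^{r\sharp}(f^{-r})^*H_{1/\mu}-H_{1/\mu}$$
is that of an effective divisor with support $W\setminus U_r$. We have
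$$(f^{-r})^*H_{1/\mu}=\mu^{-1}H_1+(\mu-\mu^{-1})\theta_-,$$
and Lemma \ref{neg} applied to $f^r$ gives
$$\mu^{-1}f^{r\sharp}H_1\le\theta_++\mu^{-2}\theta_-+\mu^{-1}\eta\le H_{1/\mu}.$$
Hence $E'\le(\mu-\mu^{-1})f^{r\sharp}\theta_-$, so the $E_i$ are negligible.

By \cite{De74}, Corollaire 8.2.8, $\xi$ is a sum of Gysin images of classes $\xi_i$ on the $E_i$. We may take the $\xi_i$ real of type $(k-1,k-1)$ and treat one term at a time. Let $B$ be ample on $W$, and let $\kappa_A,\kappa_B$ be K\"ahler forms in the classes $A,B$. Represent $\xi_i$ and $\gamma$ by smooth real forms. Choose $C$ such that the forms $C\kappa_B^{k-1}\pm\xi_i$ and $C\kappa_A^{2n-k}\pm\gamma$ are strongly positive.

Take a modification $\pi:W'\to W$ for which $h=f^{-m}\circ p\circ\pi$ is a morphism, and write $\pi^*E_i=\sum m_jD_j$. The contribution of $\xi_i$ to $f^{m\sharp}\xi\cdot\gamma=\pi^*\xi\cdot h^*\gamma$ is
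$$\sum_jm_j\int_{D_j}\pi^*\xi_i\wedge h^*\gamma .$$
Its absolute value is at most
$$C^2\sum_jm_j\int_{D_j}\pi^*\kappa_B^{k-1}\wedge h^*\kappa_A^{2n-k}=C^2f^{m\sharp}(E_iB^{k-1})\cdot A^{2n-k}.$$
Since $C$ does not depend on $m$, this is $o(\lambda^{km})$.
\end{proof}

So far we know only that the limit $a$ is positive. We can now compute it.

\begin{lemma}\label{noloss}
One has $a=\theta_+^kA^{2n-k}$.
\end{lemma}

\begin{proof}
Consider the operators $M_m=\lambda^{-km}(f^m)^*$ on $H^{k,k}(X,\bR)$. Dominating smooth forms by powers of $\kappa_A$ as above, we see that $\|M_m\|=O(a_m)$. So these operators are bounded.

By \eqref{restr}, Lemma \ref{negl} applies to $\xi=T\beta-f^\sharp\beta$ for each $\beta\in H^{k,k}(X,\bR)$. This gives $M_m\tau-M_{m+1}\to0$, and hence $M_m-M_{m-r}\tau^r\to0$ for each fixed $r$. Since $\tau^r(1-\Pi)\to0$ as $r\to\infty$, we obtain
\begin{equation}\label{right}
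M_m(1-\Pi)\to0 .
\end{equation}

The pairing $\langle\beta,\beta'\rangle=\int_X\beta\beta'(\sigma\bar\sigma)^{n-k}$ on $H^{k,k}(X,\bR)$ is nondegenerate. This follows from the isomorphism $\sigma^{n-k}:\Omega_X^k\to\Omega_X^{2n-k}$ and complex conjugation. Both $f^\sharp$ and $T$ fix $\sigma\bar\sigma$. So the adjoint of $(f^m)^*$ is $(f^{-m})^*$, and that of $T$ is $T^{-1}$.

By Lemma \ref{sym}, $d_k(f^{-1})=\lambda^k$. Therefore \eqref{right} also holds for $f^{-1}$ and $T^{-1}$, and taking adjoints yields $(1-\Pi)M_m\to0$. As $\Pi$ has rank one, every limit point of $(M_m)$ has the form $t\Pi$. Now $\Pi(\omega^k)=\theta_+^k$ and $M_m(\omega^k)\cdot A^{2n-k}=a_m$. Hence
$$t\,\theta_+^kA^{2n-k}=a>0 .$$
So $t$ is nonzero and uniquely determined, and $M_m\to t\Pi$.

It remains to see that $t=1$. The class
$$\beta_r=\tau^r(\omega^k)-M_r(\omega^k)=\lambda^{-kr}\big(((f^r)^*\omega)^k-(f^r)^*(\omega^k)\big)$$
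vanishes on $U_r$. By Lemma \ref{negl}, $M_m\beta_r\to0$ as $m\to\infty$, so $\Pi\beta_r=0$. Letting $r\to\infty$ gives $(1-t)\theta_+^k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
The case $k=1$ is clear. For $k\ge2$, log-concavity gives $d_{k-1}(f)=\lambda^{k-1}$. By induction and \eqref{comp}, we may thus assume that $\codim I(f^m)\ge k$ for all $m\ge1$. Put
$$R_m=\lambda^{-m}(f^m)^*\omega=\theta_++\lambda^{-2m}\theta_-,\qquad F_m=\lambda^{-m}E_{f^m}(\omega).$$
Then $R_m=P_m+F_m$, and $F_m$ is an effective exceptional divisor lying over $I(f^m)$.

The image of $V$ in $X$ meets $I(f^m)$ in a finite set. So a curve on $V$ is either contracted in $X$ or not contained in the support of $F_m$. In both cases $R_m$ has nonnegative degree on it. Thus $P_m\le R_m$ are both nef on $V$. By Lemma \ref{noloss}, their top self-intersections on $V$ have the same positive limit. Lemma \ref{disk} gives $F_m\le\epsilon_m'R_m$ on $V$ with $\epsilon_m'\to0$. The classes $R_m$ are bounded, so
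\begin{equation}\label{vanish}
F_mB^{k-1}A^{2n-k}\to0\qquad\text{for each fixed nef class $B$ on a modification.}
\end{equation}

Let $W$ be a modification resolving $f$, and let $B$ be ample on $W$. Put $E=E_f(H_{1/\lambda})$ and $b=\lambda-\lambda^{-1}$. For large $m$ the class
$$L_m=f^*H_{1/\lambda}-bR_m=\lambda^{-1}H_1-b\lambda^{-2m}\theta_-$$
is ample on $X$. On a modification $p:W'\to X$ dominating $W$ and resolving $f^m$, we have
$$E-bF_m\equiv L_m+bP_m-f^\sharp H_{1/\lambda}.$$
The right side is relatively nef for $f\circ p$. The left side is exceptional for $p$, and hence for $f\circ p$, since $f$ is an isomorphism in codimension one. By the negativity lemma, $bF_m-E$ is effective.

Now \eqref{vanish} gives $EB^{k-1}A^{2n-k}=0$. As $B$ is ample, every component of $E$ has an image of dimension less than $2n-k$ in $X$. By Lemma \ref{neg} these images cover $I(f)$. Therefore $\codim I(f)>k$.
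\end{proof}

Theorem \ref{main} is now proved.

\begin{remark}
Irreducibility enters through $h^{2k,0}(X)=1$, and it cannot be dropped. Take the fourfold $(X,g)$ of Example 1 below. On $X\times X$, the sum of suitable eigenclasses of $g\times g$ for $\lambda^{\pm1}$ is ample, and $d_2(g\times g)=d_1(g\times g)^2$. Nevertheless $I(g\times g)$ has codimension $2$.
\end{remark}

\section{Two families of examples}

Example 1 proves Theorem \ref{every} by a choice of lattice. Example 2 proves Theorem \ref{small} by projective geometry.

\medskip
\noindent{\it Example 1.} We use the following known facts on manifolds of $K3^{[n]}$-type.

\begin{itemize}
\item[(a)] There is a set of primitive classes in $NS(X)$, the {\it wall classes}. Their orthogonal hyperplanes cut the positive cone into chambers, and the ample cone of each hyperk\"ahler model is one of the chambers. A wall class remains one under parallel transport if its image is of type $(1,1)$. The squares of wall classes lie in an interval $[-N,0)$ with $N$ depending only on $n$. See \cite{AV15}, \cite{AV17}.
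\item[(b)] If the rays contracted by two extremal birational contractions correspond under parallel transport, then the exceptional loci are homeomorphic (\cite{AV21}, Section 1.4).
\item[(c)] Every orientation-preserving isometry of $H^2(X,\bZ)$ which acts as $\pm1$ on the discriminant group is a monodromy operator. If $X$ is projective and has no prime divisor of negative square, every monodromy operator preserving the Hodge structure is induced by a birational map. See \cite{Ma11}, Sections 1 and 9.
\end{itemize}

Let $2\le c\le n$. Take a K3 surface with Picard group $\bZ H$, where $H^2=2n-2$. Let $X_0$ be the moduli space of stable sheaves on it with Mukai vector $(0,H,1-c)$. The sheaves with a nonzero section form a subvariety of codimension $c$, which is the exceptional locus of an extremal contraction (\cite{Ma01}; see also \cite{Ba18}, Sections 5--8). Let $\delta$ be the corresponding wall class, and write $q(\delta)=-2a$.

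The transcendental lattice of $X_0$ contains a unimodular hyperbolic plane. Choose a primitive vector $h$ in this plane with
$$q(h)=2aD,\qquad D=a^2b^2+b,$$
where $b\ge2$ is an integer so large that $\sqrt D>N$. By the surjectivity of the period map \cite{Hu99}, $X_0$ deforms to a projective manifold $X$ with
$$NS(X)=\bZ\delta\oplus\bZ h,\qquad q(x\delta+yh)=-2a(x^2-Dy^2).$$

\begin{lemma}\label{walls}
Every wall class of $X$ lies in the monodromy orbit of $\delta$.
\end{lemma}

\begin{proof}
If $\delta'=x\delta+yh$ is a wall class, then $x,y$ are coprime and $0<x^2-Dy^2<\sqrt D$. So either $y=0$, or $|x/y|$ is a convergent of
$$\sqrt D=[ab;\overline{2a,2ab}\,].$$
On the convergents, $x^2-Dy^2$ takes only the values $-b$ and $1$. Hence $x^2-Dy^2=1$, and $x+y\sqrt D$ is, up to sign, a power of
$$\varepsilon=2a^2b+1+2a\sqrt D .$$
Thus $q(\delta')=-2a$, and $\delta'\equiv\pm\delta$ modulo $2aH^2(X,\bZ)$. The divisibilities of $\delta$ and $\delta'$ divide $2a$, so they are equal. It follows that $\delta'$ and $\pm\delta$ define the same element of the discriminant group. By Eichler's criterion (\cite{GHS09}, Proposition 3.3) and (c), they lie in the same monodromy orbit.

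Finally, $\delta^\perp$ contains a vector of square $2$. The negative of the reflection in that vector is a monodromy operator by (c), and it sends $\delta$ to $-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
By Lemma \ref{walls} and (b), every extremal birational contraction of every hyperk\"ahler model of $X$ has exceptional locus of codimension exactly $c$. In particular it is small and can be flopped. So the ample cones of the models are all the chambers, and the closed movable cone is the closed positive cone. Since $q$ pairs movable and effective classes nonnegatively, $X$ has no prime divisor of negative square.

Multiplication by $\varepsilon$ is an isometry of $NS(X)\simeq\bZ[\sqrt D]$. A power of it acts trivially on the discriminant group of $NS(X)$, and so extends to $H^2(X,\bZ)$ by the identity on the transcendental lattice. By (c), a further power is induced by a birational map $g$. We have $d_1(g)>1$. Since the Picard number is $2$, the pair $(X,g)$ is adapted with $\eta=0$.

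Let $A$ be ample. Following the segment from $A$ to $g^*A$ through the chambers, we write $g$ as a composition of flops and an isomorphism. Thus $\codim I(g)\ge c$ by \eqref{comp}. The segment crosses at least one wall, namely a translate of $\delta^\perp$ by a power of $g^*$. So $g^*A$ is negative on the curves contracted at the first wall, and by Lemma \ref{neg} these curves lie in $I(g)$. Therefore $\codim I(g)=c$. We conclude by Lemma \ref{easy} and Theorem \ref{key}.
\end{proof}

\medskip
\noindent{\it Example 2.} Let $n\ge2$. By \cite{Mo84}, Corollary 2.9, there is a projective K3 surface $S$ with $NS(S)=\bZ H_1\oplus\bZ H_2$ and
$$\big(H_i\cdot H_j\big)=\begin{pmatrix}2n&4n\\4n&2n\end{pmatrix}.$$
This lattice has no nonzero vector of square $0$ or $-2$. So the ample cone is the positive cone, and we may assume that $H_1,H_2$ are ample. They are very ample by \cite{SD74}. Every curve on $S$ has square at least $2n$, so all members of $|H_i|$ are integral.

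In the embedding $S\subset\bP^{n+1}$ given by $H_i$, the span of $n$ general points meets $S$ in $n$ further points. This defines Beauville's birational involution $\iota_i$ of $X=S^{[n]}$ \cite{Be82}. We put
$$g=\iota_2\circ\iota_1 .$$
For $n=2$ this is the automorphism of \cite{Og09}. For $n=3$, products of two Beauville involutions appear in \cite{AL24}.

Recall that $NS(X)=NS(S)\oplus\bZ e$, where $2e$ is the class of the Hilbert--Chow divisor and $q(e)=2-2n$ \cite{Be83}. A nef class $L$ on $S$ is nef on $X$, and
$$L^{2n}=\frac{(2n)!}{n!\,2^n}(L\cdot L)^n .$$
Let $\bG_i$ be the Grassmannian of pencils in $|H_i|$. It has dimension $2n$ and degree $\binom{2n}{n}/(n+1)$. Sending $n$ general points to the pencil through them gives an $\iota_i$-invariant rational map $\phi_i:X\rh\bG_i$ of degree $\binom{2n}{n}$. Let $G_i$ be the pullback of the Pl\"ucker class to a modification resolving $\phi_i$. Then $G_i$ is nef and big, and $G_i^{2n}\le\binom{2n}{n}^2$.

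\begin{lemma}\label{link}
For $L\in NS(S)_\bR$, one has $L+\iota_i^\sharp L=(L\cdot H_i)\,G_i$.
\end{lemma}

\begin{proof}
Every pencil in $|H_i|$ has a finite base scheme of length $2n$. This gives a morphism from $\bG_i$ to the symmetric product $S^{(2n)}$. Its composition with $\phi_i$ sends a general $z$ to the cycle $z+\iota_i(z)$. So the class on $S^{(2n)}$ defined by $L$ pulls back to $L+\iota_i^\sharp L$.

On $\bG_i$ this class is a multiple of the Pl\"ucker class. A line in $\bG_i$ consists of pencils with a common member $C$. For a general line their base points sweep out $C$ exactly once. The multiple is therefore $L\cdot C=L\cdot H_i$.
\end{proof}

\begin{lemma}\label{first}
One has $d_1(g)=(n+1+\sqrt{n^2+2n}\,)^2$.
\end{lemma}

\begin{proof}
We recover the known action of $\iota_i$ on $NS(X)$ (compare \cite{OG05}, Section 4.1). Let $D_i$ be the pushforward of $G_i$ to $X$. By Lemma \ref{link}, $\iota_i^*L=(L\cdot H_i)D_i-L$. As $\iota_i^*$ is an isometry, $2q(D_i,L)=(L\cdot H_i)q(D_i)$ for all $L\in NS(S)$. So $D_i=xH_i-ye$ with integers $x,y$ and $q(D_i)=2x$.

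The map $\phi_i$ is defined by sections of the determinant of the tautological bundle $H_i^{[n]}$, whose class is $H_i-e$. Hence $H_i-e-D_i$ is effective. Also $D_i$ is big. Intersecting with $H_i^{2n-1}$ gives $0<x\le1$. So $x=1$ and $y=\pm1$, and effectivity forces $y=1$.

Since $\iota_i^*D_i=D_i$, we find $\iota_i^*v=q(v,D_i)D_i-v$ for all $v\in NS(X)$. Now $q(D_1,D_2)=2n+2$. On the plane spanned by $D_1,D_2$, the map $g^*$ thus has determinant $1$ and trace $(2n+2)^2-2$. It is the identity on the orthogonal line in $NS(X)_\bR$.
\end{proof}

\begin{lemma}\label{upper}
One has $d_n(g)\le96^{2n}$.
\end{lemma}

\begin{proof}
We compute $\Delta_n$ with the nef and big class $A=H_1$, for which $A^{2n}=\binom{2n}{n}n!\,n^n$. By Lemma \ref{link},
$$\binom{2n}{n}(\iota_i^\sharp A)^nA^n\le(A+\iota_i^\sharp A)^{2n}\le(H_1\cdot H_i)^{2n}\binom{2n}{n}^2 .$$
Using $\binom{2n}{n}\le4^n$ and $n^n/n!\le3^n$, we get $\Delta_n(\iota_1)\le48^n$ and $\Delta_n(\iota_2)\le192^n$. Now apply \eqref{sub}.
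\end{proof}

The last lemma rests on an inequality between forward and backward iterates, of the kind used by Xie \cite{Xi24}.

\begin{lemma}\label{lower}
Put $\rho=2+\sqrt3$. Then $d_n(g)\ge\rho^2d_{n-1}(g)$.
\end{lemma}

\begin{proof}
Let $x=2H_1-H_2$ and $y=2H_2-H_1$. Since $x\cdot H_1=y\cdot H_2=0$, Lemma \ref{link} gives $\iota_1^\sharp x=-x$ and $\iota_2^\sharp y=-y$. The classes $\rho x+y$ and $x+\rho y$ lie on the boundary of the positive cone of $S$, so they are nef. Applying $\iota_1^\sharp$ to the first and $\iota_2^\sharp$ to the second, we obtain $\iota_1^\sharp y\ge\rho x$ and $\iota_2^\sharp x\ge\rho y$. Hence
$$g^\sharp x\ge\rho^2x,\qquad(g^{-1})^\sharp y\ge\rho^2y .$$
Put $A=2(x+y)=2(H_1+H_2)$ and $A_m=g^{m\sharp}A$. Since $A\ge x$ and $A\ge y$, we have $A_m+A_{-m}\ge\frac12\rho^{2m}A$ for $m\ge1$. Write $v_k(m)=A_m^kA^{2n-k}$. Multiplying the last inequality by $(A_m+A_{-m})^{2n-1}$ gives
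\begin{equation}\label{one}
\sum_k\binom{2n}{k}v_k(2m)\ge\frac12\rho^{2m}\,A\,A_m^nA_{-m}^{n-1}.
\end{equation}

The class $A_{-m}$ is big and semiample. We apply \eqref{rkt}, with $k=1$, on a general complete intersection whose class is proportional to $A_{-m}^{n-1}$. This yields
\begin{equation}\label{two}
v_{n+1}(m)\,v_n(2m)\le(n+1)\,v_n(m)\,\big(A\,A_m^nA_{-m}^{n-1}\big).
\end{equation}
By Lemma \ref{sym} and log-concavity, $d_n$ is the largest dynamical degree and $d_{n+1}=d_{n-1}$. Combining \eqref{one} and \eqref{two}, taking $m$-th roots and letting $m\to\infty$, we get $d_n^2\ge\rho^2d_{n-1}d_n$.
\end{proof}

By log-concavity, $d_k/d_{k-1}\ge d_n/d_{n-1}$ for $k\le n$. So Lemmas \ref{first}, \ref{upper} and \ref{lower} prove Theorem \ref{small}.

\end{document}
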